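\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\G}{\mathcal G}
\newcommand{\qin}{q_{\mathrm{in}}}
\newcommand{\qfin}{q_{\mathrm{fin}}}
\newcommand{\para}[1]{\vspace{1mm}\noindent{\bf #1. }}

\begin{document}

\title{Short proofs for timed pushdown automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two results of Clemente and Lasota on timed pushdown automata (LICS 2015). The principal one places non-emptiness of orbit-finite timed register pushdown automata in NEXPTIME. We obtain it from a grammar with three kinds of productions and one saturation rule, whose non-terminals are pairs of short prefixes of configurations. Neither the automaton nor its constraints are put in any normal form. The other result removes time from the stack of a dense-timed pushdown automaton. We obtain it by a step-for-step simulation, whose correctness is a chain of two inequalities.
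\end{abstract}

\section{Introduction}

\para{Background}
Timed automata~\cite{AD94} can be combined with a stack in several ways. In the \emph{dense-timed pushdown automata} (dtPDA) of Abdulla \emph{et al.}~\cite{AAS12}, each stack symbol has an age, which is tested when the symbol is popped. Clemente and Lasota~\cite{CL15} showed that these tests add no expressive power. They then introduced the stronger \emph{timed register pushdown automata} (trPDA), whose states and stack symbols store rational numbers. Their main technical theorem is that non-emptiness of \emph{orbit-finite} trPDA is in NEXPTIME.

Later work with Lazi\'c and Mazowiecki~\cite{CLLM17} decides a larger class of trPDA by means of branching vector addition systems, but in doubly exponential time. Other techniques have been developed for models with clocks~\cite{UM15,AGK18,CL18,CL21}. Those models do not cover orbit-finite trPDA, whose untimed languages need not be context-free. We know of no proof of the NEXPTIME bound simpler than the original one.

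\para{The original proof}
The argument of~\cite{CL15} computes reachability between \emph{states}. Its hard case is a push together with the matching pop. This case involves two arbitrary constraints, a stack symbol, and four states that may lie far apart. It is handled by a normal form for constraints, a projection lemma, a decomposition lemma, dummy registers, reference points, and inverse images under shift mappings on pairs, triples and quadruples of states. The outcome is a system of equations over sets of integers.

\para{Contributions}
We compute reachability between \emph{heads}, which are short prefixes of configurations whose values lie close together. Transition rules then become axioms, and the only inference about the stack is
\[
u \to^* v \quad \text{implies} \quad us \to^* vs .
\]
It mentions no constraint. Write $v+k$ for $v$ translated by an integer $k$. We have $(v+k)s = (vs)+k$ if $s$ stores no value, and also if $k=0$. These two cases turn out to suffice. The first gives an ordinary production of a grammar that sums up translations, and the second gives a test for zero. The grammar is computed by running through the points of a finite grid. None of the machinery listed above is needed, and rules that pop and push several symbols are treated directly.

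Several ingredients come from~\cite{CL15}: the insensitivity of constraints to large gaps, the use of integers to record translations, the observation that a timed stack symbol forces a zero test, and the guessing of the order of these tests. That paper also buffers a prefix of the stack, as a preprocessing step; our point is to carry out the whole analysis on such prefixes. The view of a pushdown automaton as a prefix rewriting system is classical~\cite{Caucal92}, and our grid points are representatives of regions in the style of~\cite{AD94}. We rely on one standard fact about untimed context-free grammars (Fact~\ref{fact:np}), which the original proof also takes from the literature.

We also shorten the proof of the collapse of dtPDA. Here the idea, that nested constraints subsume one another, is that of~\cite{CL15}. Related constructions, with a new clock for each atomic constraint, appear in~\cite{CL18,CL21}; see also Uezato's thesis~\cite{Uezato18}. We claim only the economy of the construction and of its verification. It needs no reset restrictions, no reset obligations and no new $\varepsilon$-transitions.

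\para{Organization}
Sec.~\ref{sec:dt} treats dtPDA and is independent of the rest. Sec.~\ref{sec:def} recalls definable sets. Sec.~\ref{sec:tr} states the theorems on trPDA, and Sec.~\ref{sec:upper} proves them. The appendices, on which no proof depends, show that the number of clocks and the NEXPTIME bound are optimal.

\section{Dense-timed pushdown automata}\label{sec:dt}

A \emph{clock constraint} is a conjunction of \emph{atoms} $x \sim k$ and $x-y \sim k$, with $k\in\Z$ and ${\sim}\in\{<,\le,\ge,>\}$. A dtPDA has finite sets of locations $L$, clocks $X$, input letters, stack symbols and rules. A rule
\[
l \xrightarrow{a,\varphi,Y,op} l'
\]
reads a letter or $\varepsilon$, checks the guard $\varphi$ over $X$, performs $op$, and then resets the clocks in $Y$. The operation is one of the following, where $z \notin X$ stands for the age of the top symbol.
\begin{itemize}
\item $\mathsf{nop}$ does nothing.
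\item $\mathsf{push}(\alpha\models\chi)$ pushes $\alpha$ with any non-negative rational age satisfying the constraint $\chi$ over $\{z\}$.
\item $\mathsf{pop}(\alpha\models\psi)$ pops $\alpha$, provided that the constraint $\psi$ over $X\cup\{z\}$ holds.
\end{itemize}
A run starts in the initial location with empty stack and all clocks at $0$. Between steps, clocks and ages grow at rate one. The timed language consists of the sequences of letters, with their times, read by runs that end in a final location. (Requiring an empty stack at the end changes nothing below.) The stack is \emph{timeless} if all pop constraints are trivial.

\begin{theorem}\label{thm:collapse}
Let $\T$ be a dtPDA with $p$ push constraints, whose pop constraints contain $m$ atoms mentioning $z$. One can construct a dtPDA $\U$ with timeless stack and the same timed language, having at most $|X|+pm$ clocks and $|L|\cdot 2^{pm}$ locations. If $\T$ has no $\varepsilon$-transitions, neither has $\U$.
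\end{theorem}

In~\cite{CL15} the number of clocks is stated as linear. Theorem~\ref{thm:collapse} gives this when all initial ages are $0$, the form to which that paper first reduces. For arbitrary push constraints its reduction also creates up to $pm$ atoms, and Appendix~\ref{app:clocks} shows that no construction can avoid this product.

\begin{proof}
\emph{Initial ages.}
Record $\chi$ in the pushed symbol, push with age $0$, and replace a pop constraint $\psi$ by
\[
\exists e \ge 0.\ \chi(e)\wedge\psi(z+e).
\]
The condition $e \geq 0 \wedge \chi(e)$ confines $e$ to an interval, and each atom of $\psi$ that depends on $z$ bounds $e$ by a term $k-z$ or $k+x-z$. Such an $e$ exists iff every lower bound is at most every upper bound, strictly so if either bound is strict. The conditions in which $z$ is absent or cancels move to the guard, and we drop the rule if one of them is constantly false. Each remaining condition compares a bound from $\psi$ with the opposite end of the interval. Hence we may assume that initial ages are $0$, and that pop constraints are subsets of a set $C$ of at most $pm$ atoms $z\sim k$ and $z-x\sim k$. Call an atom \emph{upper} if ${\sim}\in\{<,\le\}$, and \emph{lower} otherwise.

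\emph{Construction.}
$\U$ has a new clock $z_c$ for each $c\in C$. It simulates $\T$ rule by rule, and keeps in its location a set $R$ of upper atoms, initially empty.
\begin{itemize}
\item To push $\alpha$, it guesses a \emph{label} $D\subseteq C$, pushes $(\alpha,D,R)$, resets $z_c$ for all $c\in D\setminus R$, and adds the upper atoms of $D$ to $R$.
\item To pop $\alpha$ under the constraint $D$, it pops a symbol $(\alpha,D,R')$ and sets $R:=R'$. Its guard also tests each $c\in D$, with $z_c$ in place of $z$.
\end{itemize}
Thus $R$ is always the set of upper atoms occurring in labels on the stack.

\emph{Correctness.}
Ignore for a moment the pop constraints of $\T$ and the new tests of $\U$. Then a run of $\U$ is just a run of $\T$ in which each push is labelled by the constraint of its matching pop, and unmatched pushes are labelled arbitrarily. It remains to compare the tests along such a run.

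Let $t_j$ be the time of step $j$, and fix $c\in C$. If $c$ is $z-x\sim k$, let $r_j$ be the time of the last reset of $x$ before step $j$, or $0$ if there is none. If $c$ is $z\sim k$, let $r_j=t_j$. Both sequences are non-decreasing. Take a push $i$ with $c$ in its label and with matching pop $j$, and let $i'$ be the last step before $j$ that resets $z_c$. At step $j$, $\T$ tests $r_j-t_i\sim k$, whereas $\U$ tests $r_j-t_{i'}\sim k$. Let $j'$ be the pop matching $i'$, if there is one.

If $c$ is upper, then $i'$ pushed the deepest symbol that has $c$ in its label and is on the stack just before step $j$. So $i'\le i<j\le j'$, and
\[
r_j-t_i \ \le\ r_j-t_{i'} \ \le\ r_{j'}-t_{i'} .
\]
If $c$ is lower, then $i'$ is the latest push with $c$ in its label. So $i\le i'<j'\le j$, and both inequalities are reversed.

In both cases, by the first inequality, the test of $\U$ at $j$ implies that of $\T$ at $j$. So every run of $\U$ gives a run of $\T$. Conversely, take a run of $\T$ and label its unmatched pushes by $\emptyset$. Then $j'$ exists, and by the second inequality the test of $\T$ at $j'$ implies that of $\U$ at $j$.
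\end{proof}

\section{Definable sets}\label{sec:def}

From now on a \emph{constraint} is a positive Boolean combination of atoms $x-y\sim k$, where $k\in\Z$ is written in binary. A \emph{definable set} is given by finitely many labels, each with a list of variables and a constraint on them. An element is a label together with a tuple of rationals satisfying its constraint. These rationals are the \emph{values} of the element. It is \emph{timed} if it has a value, and \emph{timeless} otherwise. Definable relations are given in the same way, by a finite list of tuples of labels, each with a constraint.

A \emph{time automorphism} is an increasing bijection $\pi:\Q\to\Q$ with $\pi(x+1)=\pi(x)+1$. It acts on elements, words and tuples through their values, and it preserves every constraint. We write $e+k$ for the image of $e$ under $x\mapsto x+k$. A set is \emph{orbit-finite} if it is a finite union of orbits of this action. The \emph{span} of $e$ is its greatest value minus its least one, or $0$ if $e$ is timeless. The integer part of the span is constant on each orbit, so spans are bounded on an orbit-finite set.

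We need two observations. A \emph{gap} of a tuple is the interval between two of its values that are consecutive in increasing order.

\begin{lemma}[Gap Lemma]\label{lem:gap}
Let a tuple satisfy a constraint whose constants lie in $[-M,M]$, and let it have a gap longer than $M$. Translate all values on one side of the gap by the same amount, keeping the gap longer than $M$. Then the constraint still holds.
\end{lemma}
\begin{proof}
Differences within a side are unchanged. Differences across the gap keep their sign and stay outside $[-M,M]$.
\end{proof}

Fix an integer $N$. For $e$ with fewer than $N$ values, let $0=f_0<f_1<\dots<f_r$ list $0$ and the fractional parts of these values. The \emph{rounding} $[e]$ is obtained by replacing each value $k+f_i$, where $k \in \Z$, by $k+i/N$.

\begin{lemma}[Rounding Lemma]\label{lem:round}
We have $[e]=\pi(e)$ for a time automorphism $\pi$ that preserves integer parts. Moreover, $[\pi(e')]=[e']$ for every $e'$ with fewer than $N$ values.
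\end{lemma}
\begin{proof}
Put $\pi(k+f_i)=k+i/N$ for all $k \in \Z$ and $i \le r$, and interpolate linearly. This map fixes the integers and preserves integer parts and the order of fractional parts. Rounding depends on nothing else.
\end{proof}

\section{Timed register pushdown automata}\label{sec:tr}

A trPDA has orbit-finite definable sets of input letters $A$, stack symbols $S$, states $Q$, and initial and final states $I,F\subseteq Q$. It also has a definable set of rules
\[
\rho\ \subseteq\ QS^*\times(A\cup\{\varepsilon\})\times QS^* .
\]
We write a configuration as a word in $QS^*$, with the top of the stack next to the state. A rule $(u,a,v)$ gives a step $uw\to vw$, reading $a$, for every $w\in S^*$. The language is non-empty iff $q\to^* q'w$ for some $q\in I$, $q'\in F$ and $w\in S^*$. Note that $\to^*$ is invariant under time automorphisms. The \emph{size} of a trPDA is the length of its description.

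The words $u$ and $v$ are the \emph{sides} of the rule $(u,a,v)$. A trPDA is \emph{orbit-finite} if the sides of its rules form an orbit-finite set. The two sides of one rule may still be arbitrarily far from each other.

\begin{theorem}\label{thm:main}
The non-emptiness problem for orbit-finite trPDA belongs to NEXPTIME.
\end{theorem}

The same proof gives the second upper bound of~\cite{CL15}. If all stack symbols are timeless, the trPDA is orbit-finite, because $Q$ is.

\begin{theorem}\label{thm:timeless}
If all stack symbols are timeless, the problem belongs to EXPTIME.
\end{theorem}

\section{Upper bounds}\label{sec:upper}

\subsection{Grammars over the integers}

We use context-free grammars whose terminals are integers. A non-terminal \emph{yields} $k$ if it derives a terminal word with sum $k$.

\begin{fact}\label{fact:np}
Given such a grammar and a non-terminal, deciding whether it yields $0$ is in NP.
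\end{fact}

Indeed, the Parikh image of a context-free grammar is defined by an existential Presburger formula computable in polynomial time~\cite{VSS05}. One more linear equation says that the sum is $0$, and satisfiability of such formulas is in NP. In~\cite{CL15} the fact is taken from~\cite{KT10}.

\subsection{Heads}

Fix an orbit-finite trPDA. Add two timeless states $\qin$ and $\qfin$, with $\varepsilon$-rules rewriting $\qin$ to any initial state, any final state to $\qfin$, and $\qfin s$ to $\qfin$ for all $s\in S$. The automaton stays orbit-finite, and we have to decide whether $\qin\to^*\qfin$.

Let $n$ be the size of the resulting automaton. A rule has at most $n$ letters and at most $n$ values, and all constants lie in $[-M,M]$ for $M=2^n$. Put $B=nM$. A \emph{head} is a configuration with at most $n$ letters, at most $n$ values, and span at most $B$. Heads are closed under time automorphisms and under taking non-empty prefixes.

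\emph{Both sides of every rule are heads.} Otherwise a side has span greater than $nM$, so the rule has a gap longer than $M$ between the least and the greatest value of that side. Widening this gap by Lemma~\ref{lem:gap} produces sides of unbounded span, contrary to orbit-finiteness.

Let $\leadsto$ be the least reflexive and transitive relation on heads such that
\begin{itemize}
\item (rule) $u\leadsto v$ whenever $(u,a,v)\in\rho$ for some $a$;
\item (frame) $us\leadsto vs$ whenever $u\leadsto v$, $s\in S$, and both $us$ and $vs$ are heads.
\end{itemize}

\begin{lemma}\label{lem:heads}
If $u,v$ are heads and $u\to^*v$, then $u\leadsto v$.
\end{lemma}
\begin{proof}
A \emph{cut} $x|w$ is a configuration $xw$ with a distinguished prefix $x$ that is a head. A \emph{move} either applies a rule, taking $x|w$ to $y|w$ for $(x,a,y)\in\rho$, or slides the bar over one stack symbol. Non-empty prefixes of heads are heads, so any two cuts of one configuration are connected by slides. Hence some sequence of moves leads from $u|\varepsilon$ to $v|\varepsilon$. We use induction on its length.

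For length at most one, use reflexivity or (rule). If an intermediate cut has the form $x|\varepsilon$, use transitivity. Otherwise $u=u's$, and the first move leads to $u'|s$. This $s$ stays to the right of the bar until the last move, which leads from some $v'|s$ to $v's|\varepsilon$, where $v=v's$. Erasing $s$ from the intermediate cuts gives a shorter sequence from $u'|\varepsilon$ to $v'|\varepsilon$. So $u'\leadsto v'$, and (frame) applies.
\end{proof}

\subsection{From trPDA to grammars}

Put $W=2B+1$, and call a head \emph{local} if all its values lie in $[0,W)$. Timeless heads are local. If $x$ is any value of a head $u$, then
\begin{equation}\label{eq:local}
u-h \text{ is local, for } h=\lfloor x\rfloor-B. \tag{$*$}
\end{equation}
For local heads $u,v$, define
\[
E(u,v)=\{k\in\Z : u=v+k \ \text{ or }\ \exists a.\,(u,a,v+k)\in\rho\}.
\]

\para{The grammar}
Take $N=3n+1$, and write $[u,v]$ for the rounding of the pair $(u,v)$. The non-terminals of the grammar $\G$ are the pairs $[u,v]$ with $u,v$ local heads. We want $[u,v]$ to yield $k$ exactly when $u\to^*v+k$. The productions are as follows, where all the heads displayed range over local heads:
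\begin{align}
[u,v] &\ \longrightarrow\ k && \text{for } k\in E(u,v), \label{p:rule}\\
[u,w] &\ \longrightarrow\ [u,v]\,[v,w], \label{p:trans}\\
[us,vs] &\ \longrightarrow\ [u,v] && \text{for timeless } s \in S. \label{p:frame}
\end{align}
The family~\eqref{p:rule} may be infinite; Lemma~\ref{lem:tail} will take care of this. Timed stack symbols are handled by \emph{saturation steps}:
\begin{quote}
if $s \in S$ is timed, $us$ and $vs$ are local heads, and $[u,v]$ yields $0$ in the current grammar, then add the production $[us,vs]\longrightarrow 0$.
\end{quote}
Let $\G^*$ be the grammar reached when no step adds anything new. Reaching it takes at most one step per non-terminal.

\begin{lemma}[Soundness]\label{lem:sound}
After any sequence of saturation steps, if $[u,v]$ yields $k$ then $u\to^*v+k$.
\end{lemma}
\begin{proof}
Time automorphisms commute with integer translations. So, by Lemma~\ref{lem:round}, the truth of $u\to^*v+k$ depends only on $[u,v]$ and $k$. We check that each production and each step preserves the claim. This is clear for~\eqref{p:rule}. For~\eqref{p:trans}, if $u\to^*v+k$ and $v\to^*w+l$, then $u\to^*v+k\to^*w+k+l$. Finally, $u\to^*v+k$ implies $us\to^*(v+k)s$. The last word equals $(vs)+k$ when $s$ is timeless, as in~\eqref{p:frame}, and when $k=0$, as in a saturation step.
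\end{proof}

\begin{lemma}[Completeness]\label{lem:complete}
Let $u\leadsto v$, and let $i,j$ be integers such that $u-i$ and $v-j$ are local. Then $[u-i,v-j]$ yields $j-i$ in $\G^*$.
\end{lemma}
\begin{proof}
We use induction on the derivation of $u\leadsto v$. For reflexivity and (rule), we have $j-i\in E(u-i,v-j)$. For transitivity, take any local integer translate of the middle head and use~\eqref{p:trans}. For (frame) with a timeless symbol, use~\eqref{p:frame}.

There remains $us\leadsto vs$, derived from $u\leadsto v$ with $s$ timed. Apply~\eqref{eq:local} to a value of $s$. This gives a single integer $h$ for which both $(us)-h$ and $(vs)-h$ are local. By induction $[u-h,v-h]$ yields $0$. Therefore
\begin{align*}
&[(us)-i,\ (us)-h] && \text{yields } h-i \text{ by \eqref{p:rule}},\\
&[(us)-h,\ (vs)-h] && \text{yields } 0 \text{ by saturation},\\
&[(vs)-h,\ (vs)-j] && \text{yields } j-h \text{ by \eqref{p:rule}}.
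\end{align*}
Two applications of~\eqref{p:trans} finish the proof.
\end{proof}

\para{Computing the grammar}
Put $K=W+n(M+1)$.

\begin{lemma}\label{lem:tail}
The set $E(u,v)$ contains either all or none of the integers $k\ge K$. The same holds for the integers $k\le-K$.
\end{lemma}
\begin{proof}
If $u$ or $v$ is timeless, then $E(u,v)$ is $\emptyset$ or $\Z$, by invariance under translations. Otherwise let $k\in E(u,v)$ with $|k|\ge K$. An interval of length at least $n(M+1)$ separates the values of $u$ from those of $v+k$. So $u\ne v+k$, and there is a rule $(u,a,v+k)$. This rule has at most $n$ values, hence a gap longer than $M+1$ between $u$ and $v+k$. By Lemma~\ref{lem:gap} we may move the side of the gap containing $v+k$ by $\pm1$. Thus $k\pm1\in E(u,v)$.
\end{proof}

Introduce two further non-terminals, with productions
\[
Z_+\longrightarrow K \mid 1\,Z_+, \qquad Z_-\longrightarrow (-K) \mid (-1)\,Z_- .
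\]
Keep~\eqref{p:rule} only for $|k|<K$, and add $[u,v]\longrightarrow Z_\pm$ whenever $\pm K\in E(u,v)$. By Lemma~\ref{lem:tail}, this does not change what $[u,v]$ yields.

An instance of \eqref{p:rule}--\eqref{p:frame}, or of a saturation step, is specified by at most three local heads, so by fewer than $N$ values. Round these heads jointly. By Lemma~\ref{lem:round}, the result is an instance with the same non-terminals and the same set $E(u,v)$. It is therefore enough to run through the heads with values in the grid
\[
\{0,\ 1/N,\ 2/N,\ \dots,\ W-1/N\}.
\]
There are $2^{O(n^2)}$ of them, and they are listed by evaluating the constraints of $Q$ and $S$. To test $k\in E(u,v)$ for $|k|\le K$, check whether $u=v+k$, and substitute the values of $u$ and $v+k$ into the constraints of $\rho$. Only the values of $a$ remain unknown. Their existence is decided by trying each set of atoms that makes the constraint true, and solving the resulting linear inequalities. Hence $\G$, and the list of candidate saturation steps, are computed in exponential time.

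\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $\G$. Guess a sequence of saturation steps, at most one per non-terminal, and perform them in order, verifying the premise of each by Fact~\ref{fact:np}. Then verify in the same way that $[\qin,\qfin]$ yields $0$. These are exponentially many NP verifications, on inputs of exponential size. If all succeed, then $\qin\to^*\qfin$ by Lemma~\ref{lem:sound}. Conversely, if $\qin\to^*\qfin$, then by Lemmas~\ref{lem:heads} and~\ref{lem:complete} they can all succeed for a sequence that reaches $\G^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:timeless}]
There are no saturation steps, so $\G^*=\G$. Since $\qfin+k=\qfin$ for all $k$, the same three lemmas show that $\qin\to^*\qfin$ iff $[\qin,\qfin]$ derives some terminal word. This is decided in time polynomial in the size of $\G$.
\end{proof}

\section{Conclusions and future work}

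Passing from states to heads separates the constraints of a trPDA from its stack. The constraints of the rules enter only in~\eqref{p:rule}, and the stack only in~\eqref{p:frame} and in saturation. Orbit-finiteness is used once, to see that the sides of rules are heads. This step fails for the larger class of~\cite{CLLM17}, where a state may be far from the top stack symbol. It would be interesting to know whether a wider notion of head shortens that proof too.

\begin{thebibliography}{99}

\bibitem{AD94} R.~Alur and D.~L. Dill, ``A theory of timed automata,'' \emph{Theor. Comput. Sci.}, vol.~126, pp.~183--235, 1994.

\bibitem{AAS12} P.~A. Abdulla, M.~F. Atig, and J.~Stenman, ``Dense-timed pushdown automata,'' in \emph{Proc. LICS}, 2012.

\bibitem{CL15} L.~Clemente and S.~Lasota, ``Timed pushdown automata revisited,'' in \emph{Proc. LICS}, 2015, pp.~738--749. arXiv:1503.02422.

\bibitem{CLLM17} L.~Clemente, S.~Lasota, R.~Lazi\'c, and F.~Mazowiecki, ``Timed pushdown automata and branching vector addition systems,'' in \emph{Proc. LICS}, 2017.

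\bibitem{UM15} Y.~Uezato and Y.~Minamide, ``Synchronized recursive timed automata,'' in \emph{Proc. LPAR}, 2015.

\bibitem{AGK18} S.~Akshay, P.~Gastin, and S.~N. Krishna, ``Analyzing timed systems using tree automata,'' \emph{Log. Methods Comput. Sci.}, vol.~14, no.~2, 2018.

\bibitem{CL18} L.~Clemente and S.~Lasota, ``Binary reachability of timed pushdown automata via quantifier elimination and cyclic order atoms,'' in \emph{Proc. ICALP}, 2018. arXiv:1804.10772.

\bibitem{CL21} L.~Clemente and S.~Lasota, ``Reachability relations of timed pushdown automata,'' \emph{J. Comput. Syst. Sci.}, 2021. arXiv:2012.15291.

\bibitem{Caucal92} D.~Caucal, ``On the regular structure of prefix rewriting,'' \emph{Theor. Comput. Sci.}, vol.~106, pp.~61--86, 1992.

\bibitem{Uezato18} Y.~Uezato, ``Timed pushdown automata: Expressiveness and reachability,'' Ph.D. thesis, University of Tsukuba, 2018.

\bibitem{VSS05} K.~N. Verma, H.~Seidl, and T.~Schwentick, ``On the complexity of equational Horn clauses,'' in \emph{Proc. CADE}, 2005.

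\bibitem{KT10} E.~Kopczy\'nski and A.~W. To, ``Parikh images of grammars: Complexity and applications,'' in \emph{Proc. LICS}, 2010.

\bibitem{Pap94} C.~H. Papadimitriou, \emph{Computational Complexity}. Addison-Wesley, 1994.

\end{thebibliography}

\appendices

\section{The number of clocks in Theorem~\ref{thm:collapse}}\label{app:clocks}

\begin{proposition}
For every $n \geq 1$ there is a dtPDA with $2n$ rules and constants at most $n^2$ such that every equivalent dtPDA with timeless stack has at least $n^2$ clocks.
\end{proposition}
\begin{proof}
Take one location, one stack symbol and no clocks. On letter $a$, push with $z=e$ for some integer $0\le e<n$. On letter $b$, pop with $z=jn$ for some integer $1\le j\le n$. The possible lifetimes of a popped symbol are exactly $1,\dots,r$, where $r=n^2$. So in an accepted word every $b$ is at an integer distance from some $a$. Moreover, for $0<t_1<\dots<t_r<1$ the word
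\[
(a,t_1)\cdots(a,t_r)\,(b,t_r+1)(b,t_{r-1}+2)\cdots(b,t_1+r)
\]
is accepted.

Suppose that a dtPDA with timeless stack and fewer than $r$ clocks accepts this word. At time $1$ of an accepting run, some $t_i$ is not the time of the last reset of any clock. Choose a time automorphism $\pi$ that fixes the integers and these reset times, with $\pi(t_i)\notin\{t_1,\dots,t_r\}$. Apply $\pi$ to the times of all steps after time $1$. All guards keep their truth values, so the run is still accepting. But one $b$ is now at an integer distance from no $a$, so the two automata are not equivalent.
\end{proof}

\section{A matching lower bound for Theorem~\ref{thm:main}}

The exact complexity was left open in~\cite{CL15}, and we have not seen it settled elsewhere.

\begin{proposition}
The non-emptiness problem for orbit-finite trPDA is NEXPTIME-hard.
\end{proposition}
\begin{proof}
We reduce from the following NEXPTIME-complete problem~\cite[Ch.~20]{Pap94}. The input consists of tiles $0,\dots,b-1$ with $b\ge2$, horizontal and vertical compatibility relations $H$ and $V$, and a number $d$ in binary. The question is whether the $d\times d$ square has a compatible tiling with tile $0$ in the first cell.

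The state holds a register $x$ and three further registers with values in $[x,x+d^2]$, all initially equal. Their distances from $x$ serve as integer variables: a cell number, a column number and a recursion depth. Constraints of polynomial size can test and update these variables. They can also shift all four registers by $\pm1$, which leaves the variables unchanged. A recursive procedure shifts all registers by $\pm b^h$. For $h=0$ it shifts once, and otherwise it decrements $h$, calls itself $b$ times, and increments $h$. Its return addresses are timeless stack symbols.

The automaton first pushes the value of $x$, and this is its only timed push. It then visits the cells $j=0,\dots,d^2-1$ row by row, guessing tiles $\tau_j$ with $\tau_0=0$ and checking $H$ in its finite control. If $j<d^2-d$, it shifts by $\tau_jb^j$. If $j\ge d$, it also guesses a tile $\sigma_j$ with $(\sigma_j,\tau_j)\in V$, and shifts by $-\sigma_jb^{j-d}$. Finally it pops the timed symbol and accepts, by a rule requiring that its value equals $x$. This succeeds iff
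\[
\sum_{j<d^2-d}\tau_j\,b^j=\sum_{j<d^2-d}\sigma_{j+d}\,b^j .
\]
By uniqueness of expansions in base $b$, this means that $\sigma_{j+d}=\tau_j$ for all $j<d^2-d$. So the automaton has an accepting run iff a tiling exists.

All states and all sides of rules have span at most $d^2$. After a translation and a rounding, only finitely many of them remain, so they form finitely many orbits.
\end{proof}

\end{document}
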